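\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper, margin=1.2in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\SLO}{\mathsf{SLO}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\mto}{\rightrightarrows}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{label={\upshape(\alph*)}, leftmargin=2pc}

\begin{document}

\title{Multivalued reducibility and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schlicht proved that Wadge's lemma holds for the Borel subsets of a Polish space exactly when the space has dimension $0$. We characterize every finite dimension in a similar way, by allowing a reduction to be an upper semicontinuous map with at most $k$ values at each point. A Polish space has dimension less than $k$ if and only if $k$-valued reductions well-quasi-order its Borel partitions into three pieces. For a $\sigma$-compact Polish space, this is also equivalent to Wadge's lemma for $k$-valued reductions between Borel sets, and Wadge's lemma holds for finite-valued reductions if and only if the space is countable-dimensional.

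We also answer a question of Schlicht on Wadge antichains indexed by all sets of reals. Such an antichain can be constructed in every metrizable space that contains a nondegenerate continuum, but under the axiom of determinacy there is none in the complete Erd\H{o}s space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By Wadge's lemma, of any two Borel subsets $A$, $B$ of the Baire space, either $A$ is a continuous preimage of $B$, or $B$ is a continuous preimage of the complement of $A$. This is the basis of the Wadge hierarchy. The same comparison works in every Polish space of dimension $0$, but it fails on the real line, where continuous reducibility has a complicated structure \cite{Her96, IST19}. Schlicht \cite{Sch18} identified dimension as the cause. He found uncountably many incomparable Borel sets in each metric space of positive dimension, and deduced that Wadge's lemma characterizes dimension $0$ among Polish spaces.

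Two ways of restoring the hierarchy have been studied. Motto Ros, Schlicht and Selivanov \cite{MSS15} use discontinuous reductions, and show that $\bD^0_3$-functions suffice for all countable-dimensional Polish spaces. Pequignot \cite{Peq15} keeps a form of continuity but replaces functions by relations, and obtains a well-behaved hierarchy on every Polish space. In both cases, the line, the plane and the Cantor space all satisfy Wadge's lemma, so these results do not distinguish one finite dimension from another.

Here we follow the second way and count the values that a reduction has to take.

\begin{definition}
Let $X$, $X'$ be metrizable spaces and let $k\geq 1$ be an integer.
\begin{enumerate}
\item A \emph{finite-valued map} $\Phi\colon X\mto X'$ assigns to each $x\in X$ a nonempty finite set $\Phi(x)\subseteq X'$ and is upper semicontinuous, i.e.\ $\{x\mid \Phi(x)\cap F\neq\emptyset\}$ is closed for every closed $F\subseteq X'$.
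\item Such a map is \emph{$k$-valued} if each set $\Phi(x)$ has at most $k$ elements.
\end{enumerate}
We also allow $k$ to be the symbol $\fin$, and then \emph{$k$-valued} means finite-valued.
\end{definition}

An \emph{$m$-partition} of $X$ is a function $c\colon X\to\{0,\dots,m-1\}$. We identify subsets of $X$ with $2$-partitions.

\begin{definition}
Let $c$, $c'$ be $m$-partitions of $X$.
\begin{enumerate}
\item A map $\Phi\colon X\mto X$ \emph{reduces} $c$ to $c'$ if $c'(y)=c(x)$ whenever $y\in\Phi(x)$.
\item We write $c\leq_k c'$ if some $k$-valued map reduces $c$ to $c'$. If neither $c\leq_k c'$ nor $c'\leq_k c$, then $c$, $c'$ are \emph{$k$-incomparable}.
\item The principle $\SLO_k(X)$, or \emph{Wadge's lemma for $k$-valued reductions}, states that $A\leq_k B$ or $B\leq_k X\setminus A$ for all Borel sets $A,B\subseteq X$.
\end{enumerate}
\end{definition}

Thus $\leq_1$ is Wadge reducibility. Both $\leq_1$ and $\leq_\fin$ are quasi-orders. For the remaining $k$, composing reductions multiplies the number of values, and we never assume transitivity. We call a reflexive relation $\leq$ a \emph{wqo} if every infinite sequence $\langle c_i\mid i\in\NN\rangle$ has indices $i<j$ with $c_i\leq c_j$. For quasi-orders, this is the usual notion of a well-quasi-order.

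\begin{question}\label{main question}
How many values do reductions need in order to produce a well-behaved hierarchy on a given Polish space?
\end{question}

Our main results show that the answer is $\dim X+1$. The first one applies to all Polish spaces and is proved as Theorem \ref{partitions again}.

\begin{theorem}\label{partitions}
For a Polish space $X$ and an integer $k\geq1$, the following are equivalent.
\begin{enumerate}
\item $\dim X<k$.
\item For every $m$, the relation $\leq_k$ is a wqo on the Borel $m$-partitions of $X$.
\item There is no infinite set of pairwise $k$-incomparable Borel $3$-partitions of $X$.
\end{enumerate}
\end{theorem}

For $\sigma$-compact spaces, two colors are enough, and the characterization extends to infinite dimensions. Recall that a space is \emph{countable-dimensional} if it is a countable union of zero-dimensional subspaces.

\begin{definition}
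A separable metrizable space $X$ is \emph{$k$-small} if either $k$ is an integer and $\dim X<k$, or $k=\fin$ and $X$ is countable-dimensional.
\end{definition}

\begin{theorem}\label{sets}
Let $X$ be a $\sigma$-compact Polish space and let $k$ be a positive integer or $\fin$. The following are equivalent.
\begin{enumerate}
\item $X$ is $k$-small.
\item $\SLO_k(X)$ holds.
\item The relation $\leq_k$ is a wqo on the Borel subsets of $X$.
\item No three Borel subsets of $X$ are pairwise $k$-incomparable.
\item Every set of pairwise $k$-incomparable Borel subsets of $X$ is countable.
\end{enumerate}
If $k\neq1$, then these conditions are also equivalent to the following one.
\begin{enumerate}[resume]
\item There are no Borel sets $A_0,A_1,\dots$ with $A_j\leq_k A_i$ and $A_i\not\leq_k A_j$ for all $i<j$.
\end{enumerate}
\end{theorem}

This is proved as Theorem \ref{sets again}. For example, Wadge's lemma holds in $\RR^n$ for reductions with $n+1$ values and fails for reductions with $n\geq 1$ values. The case $k=1$ is due to Schlicht \cite[Theorem 1.7]{Sch18}, who does not need $\sigma$-compactness. For $k\neq 1$, we have not been able to remove this assumption. In both theorems, the implications from (a) follow quickly from classical results, and the new content is in the converses.

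Schlicht further showed that in a locally compact metric space of positive dimension, one can definably assign pairwise incomparable sets to all sets of reals \cite[Theorem 1.8]{Sch18}. He asked whether this is possible in every Polish space of positive dimension \cite[Question 6.3]{Sch18}. We take ``definably'' to mean that the assignment is constructed in $\mathsf{ZF}+\mathsf{DC}$. A space is \emph{totally disconnected} if any two of its points are separated by a clopen set.

\begin{theorem}[$\mathsf{ZF}+\mathsf{DC}$]\label{large}
\
\begin{enumerate}
\item If a metrizable space $X$ has a compact subset that is not $k$-small, then there is an injective map from $\mathcal P(2^\NN)$ onto a set of pairwise $k$-incomparable subsets of $X$.
\item If $\mathsf{AD}$ holds and $X$ is a totally disconnected Polish space, then there is no such map, even for $k=1$.
\end{enumerate}
\end{theorem}

For $k=1$, part (a) applies to every metrizable space containing a nondegenerate continuum, and so extends Schlicht's theorem. Part (b) applies to the complete Erd\H{o}s space, which is Polish, totally disconnected and one-dimensional (see \cite{DvM09}). Hence the answer to his question is negative, provided that $\mathsf{ZF}+\mathsf{DC}+\mathsf{AD}$ is consistent. A version of this negative answer for Borel sets holds in $\mathsf{ZFC}$ (Remark \ref{bounded rank}).

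Sections \ref{section partitions} and \ref{section sets} contain the proofs of Theorems \ref{partitions} and \ref{sets}. They rely on three lemmas whose proofs are deferred to Section \ref{section auxiliary}. Theorem \ref{large} is proved in Section \ref{section large}, and the last two sections collect remarks and open problems.

\section{Incomparable Borel partitions}\label{section partitions}

We begin with some facts that are used throughout the paper. All spaces are metrizable.

Let $\Phi\colon X\mto X'$ be finite-valued. We always write $p$ and $q$ for the projections of its \emph{graph} $\{(x,y)\mid y\in\Phi(x)\}$ to $X$ and $X'$. If $x_j\to x$ and $y_j\in\Phi(x_j)$, then the distance from $y_j$ to $\Phi(x)$ tends to $0$ by upper semicontinuity. So some subsequence of the $y_j$ converges to a point of $\Phi(x)$. It follows that the graph is closed in $X\times X'$, that $p$ is a closed map, and that $p^{-1}[K]$ is compact whenever $K$ is compact.

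The first fact consists of the subspace theorem and the countable sum theorem for integers $k$ \cite[Sections 1.1 and 1.5]{Eng95}. It is immediate for $k=\fin$.

\begin{fact}\label{sum}
Subspaces of $k$-small spaces are $k$-small. A separable space that is a countable union of $k$-small $F_\sigma$ subsets is $k$-small.
\end{fact}

The second is due to Hurewicz and Morita \cite{Mor55} for integers $k$, and to Nagata \cite{Nag60} for $k=\fin$ (see also \cite[Chapters 4 and 5]{Eng95}).

\begin{fact}\label{hurewicz}
A nonempty separable space $X$ is $k$-small if and only if there are a zero-dimensional separable space $Z$ and a closed continuous surjection $\delta\colon Z\to X$ whose fibers have at most $k$ elements (are finite, if $k=\fin$).
\end{fact}

If $X$ is Polish, then so is $Z$, since a perfect preimage of a \v{C}ech-complete space is \v{C}ech-complete \cite[Theorem 3.9.10]{Eng89}.

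The third fact combines Wadge's lemma \cite[Theorem 21.14]{Kec95} with a theorem of van Engelen, Miller and Steel \cite{vEMS87}. Both are stated for the Baire space. They pass to other zero-dimensional Polish spaces because these are retracts of the Baire space.

\begin{fact}\label{wadge}
If $Z$ is a zero-dimensional Polish space, then $\SLO_1(Z)$ holds, and $\leq_1$ is a wqo on the Borel $m$-partitions of $Z$ for every $m$.
\end{fact}

The next lemma gives the easy direction of both characterizations. Its proof compares sets after pulling them back to a zero-dimensional space, as Pequignot \cite{Peq15} does with admissible representations.

\begin{lemma}\label{positive}
If $X$ is a $k$-small Polish space, then $\SLO_k(X)$ holds, no three Borel subsets of $X$ are pairwise $k$-incomparable, and $\leq_k$ is a wqo on the Borel $m$-partitions of $X$ for every $m$.
\end{lemma}

\begin{proof}
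Take $\delta\colon Z\to X$ as in Fact \ref{hurewicz}. Assume that a continuous map $g\colon Z\to Z$ reduces $c\circ\delta$ to $c'\circ\delta$, and let $\Phi(x)=(\delta\circ g)[\delta^{-1}(x)]$. For closed $F\subseteq X$, the set
\[\{x\mid\Phi(x)\cap F\neq\emptyset\}=\delta[(\delta\circ g)^{-1}[F]]\]
is closed. So $\Phi$ is a $k$-valued map, and it reduces $c$ to $c'$. Thus $c\circ\delta\leq_1c'\circ\delta$ implies $c\leq_kc'$.

All three conclusions hold for $\leq_1$ on $Z$: the first and third by Fact \ref{wadge}, and the second by $\SLO_1(Z)$ and transitivity. Hence they hold for $\leq_k$ on $X$.
\end{proof}

For the rest of this section, let $k$ be an integer and let $X$ be a Polish space with $\dim X\geq k$. Let $P$ be the perfect kernel of $X$. Since $X\setminus P$ is countable, Fact \ref{sum} gives $\dim P\geq k$. We use this through the following form of Lebesgue's covering theorem, which is proved in Section \ref{section covering}.

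\begin{lemma}\label{covering}
There are pairs $(F_i^0,F_i^1)$ of disjoint closed subsets of $P$, for $i<k$, with the following property. If $\langle E_d\mid d\in D\rangle$ is a finite closed cover of $P$ and no $E_d$ meets both sets of any pair, then some point belongs to $E_d$ for at least $k+1$ indices $d$.
\end{lemma}

Fix such pairs, and continuous functions $f_i\colon X\to[0,1]$ that are $0$ on $F_i^0$ and $1$ on $F_i^1$.

The plan is to cut $X$ into tiles using the $f_i$, and to give each tile a label that every reduction must preserve. The labels will then force the graph of a reduction to split into small clopen pieces. In this respect they play the role of the colored graphs in \cite{Sch18}. To express many labels with only three colors, we use alternating words, as is common in the study of hierarchies of partitions (see \cite{Her96, Sel07}).

\begin{definition}\label{rank}
Let $\ell=3k$.
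\begin{enumerate}
\item A \emph{word} is a function $w\colon\{0,\dots,\ell\}\to\{0,1,2\}$ with $w(j)\neq w(j+1)$ for all $j<\ell$.
\item Choose perfect closed sets $P_u$ for $u\in\NN^{\leq\ell}$ as follows. Let $P_\emptyset=P$. If $|u|<\ell$, let $P_{u0},P_{u1},\dots$ be pairwise disjoint Cantor sets that are nowhere dense in $P_u$, such that every nonempty relatively open subset of $P_u$ contains one of them.
\item Let $\rho(x)=\max\{|u|\mid x\in P_u\}$ for $x\in P$, and $\rho(x)=0$ for $x\in X\setminus P$.
\end{enumerate}
\end{definition}

The sets in (b) are found one at a time, by going through a countable base of $P_u$. Each set $\{x\mid\rho(x)\geq j\}$ is $F_\sigma$. Sets $P_u$ with distinct indices of equal length are disjoint, so $\rho=|u|$ on a comeager subset of $P_u$.

A closed continuous surjection is \emph{irreducible} if it maps no proper closed subset of its domain onto its range. A closed continuous surjection with finite fibers has an irreducible restriction to some closed set, with the same range. This follows from Zorn's lemma, since the intersection of a chain of sets that meet every fiber still meets every fiber.

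The next lemma says that a word can be recovered on any open set. It is proved in Section \ref{section words}.

\begin{lemma}\label{words}
Let $Y$ be Polish and let $p\colon Y\to P$ be an irreducible closed continuous surjection with finite fibers. Let $N\subseteq Y$ be nonempty and open, and let $q\colon Y\to X$ be continuous. If $v$, $w$ are words with
\[v(\rho(p(y)))=w(\rho(q(y)))\quad\text{for all }y\in N,\]
then $v=w$.
\end{lemma}

\begin{definition}
Let $n\geq1$ and $s\in\{0,\dots,n\}^k$.
\begin{enumerate}
\item The \emph{tile} $T^n_s$ is the set of all $x\in X$ with $s_i-\frac12\leq nf_i(x)<s_i+\frac12$ for all $i<k$.
\item Its \emph{label} $\lambda_n(s)\in(\ZZ/3\ZZ\times\{0,1\})^k$ records, for each $i<k$, the residue of $s_i$ modulo $3$ and whether $s_i\in\{0,n\}$.
\item There are $6^k$ possible labels and $3\cdot 8^k$ words. Fix an injection $\lambda\mapsto w_\lambda$ from labels to words, independent of $n$, and let
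\[c_n(x)=w_{\lambda_n(s)}(\rho(x))\quad\text{for }x\in T^n_s.\]
\end{enumerate}
\end{definition}

For each $n$, the tiles are $F_\sigma$ sets that partition $X$, and $c_n$ is a Borel $3$-partition.

\begin{lemma}\label{incomparable partitions}
If $n\neq n'$, then $c_n\not\leq_kc_{n'}$.
\end{lemma}

\begin{proof}
Assume that a $k$-valued map $\Phi$ reduces $c_n$ to $c_{n'}$. Let $Y$ be a closed subset of its graph that $p$ maps irreducibly onto $P$. For $s\in\{0,\dots,n\}^k$ and $t\in\{0,\dots,n'\}^k$, let $N_{s,t}$ be the interior in $Y$ of
\[Y\cap p^{-1}[T^n_s]\cap q^{-1}[T^{n'}_t],\]
and let $Y_{s,t}$ be the closure of $N_{s,t}$. The displayed sets are $F_\sigma$ and cover $Y$. By the Baire category theorem, the union of the $N_{s,t}$ is dense. As there are only finitely many of them, the sets $Y_{s,t}$ cover $Y$. Lemma \ref{words} shows that
\begin{equation}\label{labels agree}
Y_{s,t}\neq\emptyset\ \Longrightarrow\ \lambda_n(s)=\lambda_{n'}(t).
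\end{equation}
For $d\in\ZZ^k$, let $Y^d$ be the union of all $Y_{s,t}$ with $s-t=d$.

\begin{claim*}
The sets $Y^d$ are pairwise disjoint.
\end{claim*}

\begin{proof}
Assume that $Y_{s,t}$ meets $Y_{s^*,t^*}$ and let $i<k$. By continuity of $f_i\circ p$ and $f_i\circ q$, we have $|s_i-s_i^*|\leq1$ and $|t_i-t_i^*|\leq1$. So $s_i-t_i$ and $s_i^*-t_i^*$ differ by at most $2$. Both are multiples of $3$ by \eqref{labels agree}, and hence they are equal.
\end{proof}

\begin{claim*}
No set $p[Y^d]$ meets both $F_i^0$ and $F_i^1$, for any $i<k$.
\end{claim*}

\begin{proof}
If $p[Y_{s,t}]$ meets $F_i^0$, then $s_i=0$. Then $t_i\in\{0,n'\}$ by \eqref{labels agree}, so $s_i-t_i\in\{0,-n'\}$. In the same way, if $p[Y_{s,t}]$ meets $F_i^1$, then $s_i=n$ and $s_i-t_i\in\{n,n-n'\}$. These two sets of possible values of $d_i$ are disjoint, because $n$ and $n'$ are distinct and positive.
\end{proof}

The nonempty sets $p[Y^d]$ form a finite closed cover of $P$. Every point of $P$ has at most $k$ preimages in $Y$, so by the first claim it lies in $p[Y^d]$ for at most $k$ indices $d$. Together with the second claim, this contradicts Lemma \ref{covering}.
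\end{proof}

\begin{theorem}\label{partitions again}
For a Polish space $X$ and an integer $k\geq 1$, conditions {\upshape(a)--(c)} of Theorem \ref{partitions} are equivalent.
\end{theorem}

\begin{proof}
Lemma \ref{positive} shows that (a) implies (b), and (b) clearly implies (c). If (a) fails, then the partitions $c_1,c_2,\dots$ refute (c) by Lemma \ref{incomparable partitions}.
\end{proof}

\section{Incomparable Borel sets}\label{section sets}

In this section, $k$ is a positive integer or $\fin$. A \emph{continuum} is a nonempty compact connected space, and it is \emph{nondegenerate} if it has more than one point. We use two standard facts (see \cite[Sections 6.1 and 6.2]{Eng89}). First, every nonempty compact space that is not zero-dimensional contains a nondegenerate continuum. Second, every nonempty open subset of a nondegenerate continuum contains a nondegenerate continuum.

With only two colors, the labels of the previous section are not available. Instead, we use Borel sets whose complexity can be seen on every continuum. Let $Q=[0,1]^\NN$ and write $\chi_H$ for the characteristic function of $H$. The following lemma is proved in Section \ref{section continua}.

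\begin{lemma}\label{H sets}
There are Borel sets $H_n\subseteq Q$, for $n\in\NN$, with the following properties.
\begin{enumerate}
\item Every nondegenerate continuum in $Q$ meets both $H_n$ and $Q\setminus H_n$.
\item If $n\neq m$ and $Y\subseteq Q\times Q$ is a nondegenerate continuum, then the function $(x,y)\mapsto\chi_{H_n}(x)+\chi_{H_m}(y)\pmod 2$ is not constant on $Y$.
\end{enumerate}
\end{lemma}

We now fix a metric space $X$ with a compact subset $K_*$ that is not $k$-small. Let $W$ be the union of all $k$-small relatively open subsets of $K_*$, and let $K=K_*\setminus W$. By Fact \ref{sum}, $W$ is $k$-small, so $K$ is a nonempty compact set.

No nonempty relatively open subset of $K$ is $k$-small. Indeed, let $V$ be open in $K_*$ with $V\cap K$ $k$-small. Then $V=(V\cap K)\cup(V\cap W)$ is $k$-small by Fact \ref{sum}, so $V\subseteq W$. In particular, $K$ has no isolated points. We identify $K$ with a subspace of $Q$.

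The next step follows the arrangement in \cite[Section 4]{Sch18}, where disjoint balls accumulate to a Cantor set. Choose a Cantor set $C$ that is nowhere dense in $K$. Choose distinct points $a_n\in K\setminus C$ whose distances to $C$ tend to $0$, such that every point of $C$ is a limit of a subsequence. The set of these points is discrete. So they have pairwise disjoint open neighborhoods $O_n\subseteq X\setminus C$ whose diameters tend to $0$. Finally, let $K_n\subseteq O_n$ be a closed ball of $K$ around $a_n$ with positive radius. Then:
\begin{enumerate}[label={\upshape(\roman*)}]
\item Each $K_n$ is compact and not $k$-small.
\item For every $M\subseteq\NN$, the set $C\cup\bigcup_{m\in M}K_m$ is closed.
\item Each $K_n$ is relatively clopen in $\bigcup_{m\in\NN}K_m$.
\end{enumerate}

\begin{definition}
For $M\subseteq\NN$, let $B_M=\bigcup_{m\in M}(H_m\cap K_m)$.
\end{definition}

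\begin{lemma}\label{key}
Let $n\in\NN$ and let $A\subseteq X$ be such that $A\cap K_n$ is either $K_n\cap H_n$ or $K_n\setminus H_n$. Assume that a $k$-valued map $\Phi$ reduces $A$ to $B_M\cup J$, where $M\subseteq\NN$ and $J\subseteq C$. Then $n\in M$, and $\Phi(x)\cap K_n\neq\emptyset$ for some $x\in K_n$.
\end{lemma}

\begin{proof}
Let $Y=p^{-1}[K_n]$ be the part of the graph of $\Phi$ above $K_n$. It is compact. By (i) and Fact \ref{hurewicz}, it is not zero-dimensional, so it contains a nondegenerate continuum $Y_0$.

Since $p$ has finite fibers, it maps each nondegenerate continuum in $Y$ onto a nondegenerate continuum in $K_n$. By Lemma \ref{H sets}(a), we obtain:
\begin{equation}\label{both colors}
\text{every nondegenerate continuum in $Y$ meets both $p^{-1}[A]$ and its complement.}
\end{equation}
As $\Phi$ is a reduction, $q$ is therefore not constant on $Y_0$. So the continuum $q[Y_0]$ is not contained in the Cantor set $C$. Hence $Y_0\setminus q^{-1}[C]$ is a nonempty open subset of $Y_0$, and it contains a nondegenerate continuum $Y_1$.

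Every nonempty open subset of $Y_1$ contains a nondegenerate continuum, so $Y_1\cap p^{-1}[A]$ is dense in $Y_1$ by \eqref{both colors}. This dense set is mapped into $B_M\cup J$ by $q$. Using (ii) and the choice of $Y_1$, we get $q[Y_1]\subseteq\bigcup_{m\in M}K_m$. By (iii) and connectedness, $q[Y_1]\subseteq K_m$ for a single $m\in M$.

Now $Y_1\subseteq K_n\times K_m$, and all $(x,y)\in Y_1$ satisfy $x\in A\Leftrightarrow y\in H_m$. So the function in Lemma \ref{H sets}(b) is constant on $Y_1$, and hence $m=n$. Any point of $Y_1$ witnesses the last assertion.
\end{proof}

\begin{lemma}\label{embedding}
Let $M,M'\subseteq\NN$.
\begin{enumerate}
\item If $B_M\leq_kB_{M'}$, then $M\subseteq M'$.
\item If $M\subseteq M'$, then $B_M\leq_2B_{M'}$.
\item $B_{\{0\}}\not\leq_kB_{\{1\}}$ and $B_{\{1\}}\not\leq_kX\setminus B_{\{0\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by applying Lemma \ref{key} to each $n\in M$, and it includes the first half of (c). A reduction of $B_{\{1\}}$ to $X\setminus B_{\{0\}}$ also reduces $X\setminus B_{\{1\}}$ to $B_{\{0\}}$. This is excluded by Lemma \ref{key} with $n=1$.

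For (b), fix $z\in C$ and consider the closed sets
\[F=X\setminus\bigcup_{n\notin M}O_n,\qquad F'=X\setminus\bigcup_{n\in M}O_n,\]
which cover $X$. Let $\Phi$ be the map whose graph is the union of the identity on $F$ and the constant function with value $z$ on $F'$. It is upper semicontinuous and $2$-valued. The sets $B_M$ and $B_{M'}$ agree on $F$, the set $F'$ is disjoint from $B_M$, and $z\notin B_{M'}$. So $\Phi$ reduces $B_M$ to $B_{M'}$.
\end{proof}

\begin{theorem}\label{sets again}
For a $\sigma$-compact Polish space $X$, conditions {\upshape(a)--(e)} of Theorem \ref{sets} are equivalent, and they are equivalent to {\upshape(f)} if $k\neq1$.
\end{theorem}

\begin{proof}
Assume (a). Then (b), (c) and (d) hold by Lemma \ref{positive}, and (c) implies (e) and (f).

Now assume that (a) fails. By Fact \ref{sum}, $X$ has a compact subset that is not $k$-small, so the construction above applies. Lemma \ref{embedding}(c) refutes (b). There is a family of continuum many subsets $M$ of $\NN$, none of which contains another. By Lemma \ref{embedding}(a), the corresponding sets $B_M$ refute (c), (d) and (e). If $k\neq1$, then $M\mapsto B_M$ embeds $(\mathcal P(\NN),\subseteq)$ into $\leq_k$ by Lemma \ref{embedding}(a) and (b). So the sets $A_i=B_{\{i,i+1,\dots\}}$ refute (f).
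\end{proof}

\section{Auxiliary results}\label{section auxiliary}

It remains to prove Lemmas \ref{covering}, \ref{words} and \ref{H sets}.

\subsection{Covers of essential families}\label{section covering}

The following argument is classical, and we include it for convenience.

\begin{proof}[Proof of Lemma \ref{covering}]
Since $\dim P\geq k$, the Eilenberg--Otto theorem \cite[Theorem 1.7.9]{Eng95} provides pairs $(F_i^0,F_i^1)$ of disjoint closed sets, for $i<k$, such that any closed sets $S_i$ separating $F_i^0$ from $F_i^1$ have a common point.

Assume that $\langle E_d\mid d\in D\rangle$ is a cover as in the lemma and that each point lies in $E_d$ for at most $k$ indices. By normality, we can enlarge the $E_d$ to open sets $U_d$ that still have this property, and such that no $U_d$ meets both sets of a pair. Choose vectors $v_d\in\RR^k$ whose $i$-th coordinate is negative if $U_d$ meets $F_i^0$, and positive if $U_d$ meets $F_i^1$. These conditions are open, so we can arrange that any $k$ or fewer of the $v_d$ are linearly independent.

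Let $\langle\varphi_d\mid d\in D\rangle$ be a partition of unity subordinate to the $U_d$, and let $g=\sum_d\varphi_dv_d$. Then $g\colon P\to\RR^k$ has no zero. Its $i$-th coordinate $g_i$ is negative on $F_i^0$ and positive on $F_i^1$. So the sets $S_i=g_i^{-1}(0)$ separate the pairs and have no common point, a contradiction.
\end{proof}

\subsection{Recovering words}\label{section words}

Let $p\colon Y\to P'$ be an irreducible closed continuous surjection. For a nonempty open set $N\subseteq Y$, the set
\[N^\#=\{x\in P'\mid p^{-1}(x)\subseteq N\}=P'\setminus p[Y\setminus N]\]
is open and nonempty. Hence preimages of closed nowhere dense sets are nowhere dense, and preimages of comeager sets are comeager.

\begin{proof}[Proof of Lemma \ref{words}]
Let $r=\rho\circ q$. Each set $\{y\mid r(y)\geq a\}$ is $F_\sigma$. For $j=0,\dots,\ell$, we construct a sequence $u_j\in\NN^j$, a closed set $Y_j\subseteq Y$, a nonempty relatively open subset $N_j$ of $Y_j\cap N$, and a number $r_j\leq\ell$, such that:
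\begin{enumerate}[label={\upshape(\arabic*)}]
\item $p$ maps $Y_j$ irreducibly onto $P_{u_j}$.
\item $r\geq r_j$ on $N_j$, and $w(r_j)=v(j)$.
\item $Y_{j+1}\subseteq N_j$ if $j<\ell$.
\end{enumerate}

Let $u_0=\emptyset$ and $Y_0=Y$. Assume that $u_j$ and $Y_j$ are given. The set $Y_j\cap N$ is nonempty and open in $Y_j$; it is all of $Y_j$ if $j>0$. Let $r_j$ be the largest number such that $\{y\in Y_j\cap N\mid r(y)\geq r_j\}$ is nonmeager in $Y_j$. Being $F_\sigma$, this set contains a nonempty open subset $N_j$ of $Y_j$.

Comeager many $y\in N_j$ satisfy $r(y)=r_j$, by the maximality of $r_j$. Comeager many also satisfy $\rho(p(y))=j$, by (1) and because $\rho=j$ on a comeager subset of $P_{u_j}$. Applying the hypothesis to a point with both properties gives $w(r_j)=v(j)$.

If $j<\ell$, form the set $N_j^\#$ with respect to the restriction of $p$ to $Y_j$. By Definition \ref{rank}, it contains $P_{u_{j+1}}$ for some immediate extension $u_{j+1}$ of $u_j$. Let $Y_{j+1}$ be a closed subset of $Y_j$ that $p$ maps irreducibly onto $P_{u_{j+1}}$. Then (3) holds, and the construction continues.

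By (2) and (3), we have $r\geq r_j$ on $Y_{j+1}$, and so $r_{j+1}\geq r_j$. Moreover $w(r_{j+1})=v(j+1)\neq v(j)=w(r_j)$, so the inequality is strict. Thus $0\leq r_0<\dots<r_\ell\leq\ell$. This forces $r_j=j$ for all $j$, and hence $v=w$.
\end{proof}

\subsection{Borel sets that are complicated on every continuum}\label{section continua}

We need the well-known fact that a continuous surjection $h\colon G\to E$ between nonempty compact spaces has a $\bS^0_2$-measurable right inverse. To see this, let $e$ be a continuous surjection from the middle-thirds Cantor set onto $G$. The function $\mu(t)=\min\,(h\circ e)^{-1}(t)$ is lower semicontinuous, so $e\circ\mu$ is as required.

In the next proof, continua are parametrized by a Cantor set of levels, and a point of each continuum is selected at its own level. This device goes back to the constructions of totally disconnected spaces of high dimension by Mazurkiewicz and Knaster (see \cite{RSW79}).

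\begin{lemma}\label{theta}
There is a Borel map $\theta\colon Q\to2^\NN$ with the following property. For each nondegenerate continuum $L\subseteq Q$, there is a $\bS^0_2$-measurable map $\sigma\colon2^\NN\to L$ such that $\theta(\sigma(z))=z$ for all but finitely many $z$.
\end{lemma}

\begin{proof}
Write $\pi_i\colon Q\to[0,1]$ for the coordinate projections. For rationals $0\leq a<b\leq1$, choose pairwise disjoint Cantor sets $E_{a,b}\subseteq[a,b]$. On each of them, fix a homeomorphism $t\mapsto(u(t),z(t))$ onto $2^\NN\times2^\NN$.

For $i\in\NN$, let $\mathcal L_{i,a,b}$ be the set of continua $L\subseteq Q$ such that $\pi_j$ is constant on $L$ for all $j<i$, and $[a,b]\subseteq\pi_i[L]$. This set is nonempty and compact in the Hausdorff metric. Fix a continuous surjection $u\mapsto L^{i,a,b}_u$ from $2^\NN$ onto it. The set
\[G_{i,a,b}=\{x\in Q\mid \pi_i(x)\in E_{a,b}\text{ and }x\in L^{i,a,b}_{u(\pi_i(x))}\}\]
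is compact, and $\pi_i$ maps it onto $E_{a,b}$. Let $s_{i,a,b}\colon E_{a,b}\to G_{i,a,b}$ be a $\bS^0_2$-measurable right inverse of $\pi_i$. Its range is Borel, since it is defined by the equation $x=s_{i,a,b}(\pi_i(x))$.

Let $R_i$ be the union of these ranges over all $a<b$. As the sets $E_{a,b}$ are disjoint, $\pi_i$ is injective on $R_i$. Define $\theta(x)=z(\pi_i(x))$ for the least $i$ with $x\in R_i$, and let $\theta$ be constant outside $\bigcup_iR_i$. Then $\theta$ is Borel.

Given a nondegenerate continuum $L$, let $i$ be least such that $\pi_i$ is not constant on $L$. Then $L=L^{i,a,b}_{u_0}$ for some $a$, $b$ and $u_0$. For $z_0\in 2^\NN$, let $\sigma(z_0)=s_{i,a,b}(t)$, where $t\in E_{a,b}$ is the point with $(u(t),z(t))=(u_0,z_0)$. Then $\sigma$ is a $\bS^0_2$-measurable injection into $L\cap R_i$, and $\theta(\sigma(z_0))=z_0$ unless $\sigma(z_0)\in R_j$ for some $j<i$. For such $j$, the map $\pi_j$ is constant on $L$ and injective on $R_j$, so $L\cap R_j$ has at most one point. Hence there are at most $i$ exceptions.
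\end{proof}

\begin{proof}[Proof of Lemma \ref{H sets}]
We define the sets recursively. Given $H_m$ for $m<n$, choose a countable ordinal $\alpha_n\geq2$ such that all of them are in $\bD^0_{\alpha_n}$. Choose a Borel set $S_n\subseteq2^\NN$ that is not in $\bS^0_{\alpha_n+2}$, and let $H_n=\theta^{-1}[S_n]$. Since $S_n$ and its complement are infinite, (a) follows from Lemma \ref{theta}.

For (b), we can assume by symmetry that $m<n$. Assume that the function in (b) is constant on $Y$. Then there is a set $H\in\{H_m,Q\setminus H_m\}$ with
\[x\in H_n\iff y\in H\qquad\text{for all }(x,y)\in Y.\]
Let $p,q\colon Y\to Q$ be the projections and let $L=p[Y]$. If $L$ is a single point, then $q[Y]$ is a nondegenerate continuum contained in $H$ or in its complement, contrary to (a).

So $L$ is nondegenerate. Take $\sigma\colon2^\NN\to L$ from Lemma \ref{theta}, and a $\bS^0_2$-measurable right inverse $s\colon L\to Y$ of $p$. For all but finitely many $z$,
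\[z\in S_n\iff\sigma(z)\in H_n\iff q(s(\sigma(z)))\in H.\]
Taking a preimage under a $\bS^0_2$-measurable map raises the Borel class by at most one. Hence $S_n$ differs from a $\bS^0_{\alpha_n+2}$ set by a finite set. So $S_n$ is itself in $\bS^0_{\alpha_n+2}$, contrary to its choice.
\end{proof}

\section{Incomparable non-definable sets}\label{section large}

We now prove the two parts of Theorem \ref{large}, working in $\mathsf{ZF}+\mathsf{DC}$. This theory suffices for Lemmas \ref{H sets} and \ref{key} and for the construction in Section \ref{section sets}.

\begin{theorem}\label{large positive}
If a metrizable space $X$ has a compact subset that is not $k$-small, then there is an injective map from $\mathcal P(2^\NN)$ onto a set of pairwise $k$-incomparable subsets of $X$.
\end{theorem}

\begin{proof}
We use the notation of Section \ref{section sets} and identify $2^\NN$ with $C$. For $I\subseteq C$, let $A_I=B_\NN\cup I$. Since $A_I\cap C=I$, the map $I\mapsto A_I$ is injective.

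Assume that a $k$-valued map $\Phi$ reduces $A_I$ to $A_J$. By Lemma \ref{key}, there are $x_n,y_n\in K_n$ with $y_n\in\Phi(x_n)$ for every $n$. Each $z\in C$ is the limit of a subsequence of the points $a_n$, and along this subsequence $(x_n,y_n)$ converges to $(z,z)$. The graph of $\Phi$ is closed, so $z\in\Phi(z)$. Hence $z\in I\Leftrightarrow z\in J$ for all $z\in C$, that is, $I=J$.
\end{proof}

In a totally disconnected space, by contrast, every set is reducible to all but continuum many sets.

\begin{theorem}\label{large negative}
Assume $\mathsf{AD}$ and let $X$ be a nonempty totally disconnected Polish space. For every $A\subseteq X$, there is a family $\langle B^h\mid h\in\NN^\NN\rangle$ that contains every $B\subseteq X$ with $A\not\leq_1B$. Consequently, there is no injective map from $\mathcal P(2^\NN)$ onto a set of pairwise $1$-incomparable subsets of $X$.
\end{theorem}

\begin{proof}
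The sets $V\times(X\setminus V)$, for clopen $V\subseteq X$, cover the complement of the diagonal in $X\times X$. A countable subcover yields a continuous injection $e\colon X\to2^\NN\subseteq\NN^\NN$. Fix also a continuous surjection $\pi\colon\NN^\NN\to X$.

Under $\mathsf{AD}$, Wadge's lemma holds for all subsets of $\NN^\NN$. We apply it to $e[A]$ and $\pi^{-1}[B]$. If a continuous map $g$ reduces $e[A]$ to $\pi^{-1}[B]$, then $\pi\circ g\circ e$ reduces $A$ to $B$. So if $A\not\leq_1B$, there is a continuous $h\colon\NN^\NN\to\NN^\NN$ with
\begin{equation}\label{form of B}
\pi^{-1}[B]=h^{-1}[\NN^\NN\setminus e[A]].
\end{equation}
Then $B$ is equal to $B^h=\pi[h^{-1}[\NN^\NN\setminus e[A]]]$. Continuous functions are coded by elements of $\NN^\NN$, so this proves the first assertion.

Now assume that $I\mapsto A_I$ is a map as in the second assertion, and apply the above to $A=A_\emptyset$. Send $h$ to the unique $I$ with $A_I=B^h$ if there is one, and to $\emptyset$ otherwise. The range of this map includes every nonempty $I\subseteq 2^\NN$. So $\mathcal P(2^\NN)$ is a surjective image of $\NN^\NN$, which contradicts Cantor's theorem.
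\end{proof}

\section{Further remarks}

The contrast in Section \ref{section large} is already visible for Borel sets, with no determinacy hypothesis.

\begin{remark}\label{bounded rank}
In Theorem \ref{large positive}, the set $A_I$ is Borel if and only if $I$ is Borel, and $I=A_I\cap C$. So there is an antichain of Borel sets whose Borel ranks are unbounded in $\omega_1$.

In a totally disconnected Polish space, every $\leq_1$-antichain of Borel sets has bounded rank. Indeed, choose $\pi$ in the proof of Theorem \ref{large negative} with a Borel right inverse \cite[Theorem 7.9]{Kec95}. If $A$ is Borel, then $e[A]$ is Borel by the Lusin--Souslin theorem. Wadge's lemma for Borel sets gives \eqref{form of B} for each Borel set $B$ with $A\not\leq_1B$. This bounds the rank of $B$ in terms of $e[A]$ and the right inverse of $\pi$.
\end{remark}

All of the thresholds in Theorem \ref{sets} are distinct.

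\begin{remark}
The cube $[0,1]^n$ satisfies $\SLO_k$ exactly for $k\geq n+1$ and $k=\fin$. The one-point compactification of the disjoint union of these cubes satisfies $\SLO_\fin$, but $\SLO_k$ fails there for each integer $k$. Even $\SLO_\fin$ fails for the Hilbert cube, and for Pol's weakly infinite-dimensional compactum \cite{Pol81}, since neither is countable-dimensional.
\end{remark}

If finite sets of values are replaced by compact sets, then dimension no longer matters.

\begin{remark}
Let $X\subseteq Q$ be Polish and let $e\colon 2^\NN\to Q$ be a continuous surjection. The restriction of $e$ to $e^{-1}[X]$ is a closed map with compact fibers from a zero-dimensional Polish space onto $X$. By the proof of Lemma \ref{positive}, Wadge's lemma holds on $X$ for compact-valued upper semicontinuous reductions. This parallels Pequignot's result for relations \cite{Peq15}.
\end{remark}

The restriction on $k$ in the last part of Theorem \ref{sets} is necessary.

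\begin{remark}
Cook \cite{Coo67} constructed a nondegenerate continuum whose only nonconstant continuous self-map is the identity. As noted in \cite[Remark 5.3]{Sch18}, its nonempty proper subsets are pairwise $1$-incomparable. So it satisfies condition (f) for $k=1$, although it has positive dimension. Lemma \ref{embedding} shows that no such example exists when two values are allowed.
\end{remark}

\section{Questions}

Our proof of Theorem \ref{sets} finds continua in the graph of a reduction, and therefore does not apply to totally disconnected spaces of high dimension.

\begin{question}
Can $\sigma$-compactness be omitted from Theorem \ref{sets} when $k\neq1$? In particular, does $\SLO_2(X)$ imply $\dim X\leq1$ for every Polish space $X$?
\end{question}

The partitions in Section \ref{section partitions} each involve a fixed finite number of coordinates.

\begin{question}
If $\leq_\fin$ is a wqo on the Borel $3$-partitions of a Polish space, must the space be countable-dimensional?
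\end{question}

Finally, for $k=1$, Theorem \ref{large} leaves open the spaces that lie between its two cases.

\begin{question}
Let $X$ be a Polish space that is not totally disconnected but contains no nondegenerate continuum. Can one construct, in $\mathsf{ZF}+\mathsf{DC}$, an injective map from $\mathcal P(2^\NN)$ onto a Wadge antichain on $X$?
\end{question}

\end{document}
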